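\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath,stmaryrd,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[noend,noline,linesnumbered,ruled]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\Oe}{\tilde O_{\eps}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\defect}{\mathrm{defect}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\E}{\mathbb{E}}

\title{Distances and Approximate Periods in the Order-Preserving Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
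\maketitle

\begin{abstract}
The order-preserving distance of two strings of equal length is the least number of positions
whose deletion from both leaves them with the same shape.
We show that a string of length $n$ can be preprocessed in $\Ot(n)$ time so that the distance $d$ of
\emph{any} two of its fragments can be $(1+\eps)$-approximated in polylogarithmic time, for every fixed $\eps>0$,
and computed exactly in $\Ot(d+1)$ time.
Hence the distances between a pattern and all fragments of a text can be $(1+\eps)$-approximated in near-linear time,
however large they are; the known algorithm needs $\Ot(nk)$ time to handle distances up to $k$.
We also obtain near-linear algorithms for approximate borders and approximate initial periods.
The main tool is a signature of shapes that tolerates mismatches and can be fingerprinted for all fragments at once.
\end{abstract}

\section{Introduction}
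In the \emph{order-preserving model} (\emph{op-model}) a sequence of numbers is identified with its shape,
that is, with the relative order of its elements.
The model was proposed as a way of finding trends in time series~\cite{Kim,Kubica}.
Near-linear algorithms are known for matching, indexing, and computing periods in it.
They all depend on a fast test of whether two fragments have exactly the same shape.

Measured data seldom pass this test.
Suppose that a series follows the same pattern every week, except for a few faulty readings.
One such reading can destroy the weekly period, as well as any occurrence of a pattern that covers it.
What we need to know is \emph{how far} two fragments are from having the same shape.
We show that this can be estimated to any fixed precision at the cost of the exact test, up to polylogarithmic factors.

\paragraph{Order-preserving model.}
We write $\lb a..b\rb$ for the set of integers between $a$ and $b$.
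Let $X,Y$ be strings of length $m$ over an ordered alphabet; letters may repeat.
Positions $x,y$ are \emph{in conflict} if comparing $X[x]$ with $X[y]$ gives a different outcome ($<$, $=$, or $>$)
than comparing $Y[x]$ with $Y[y]$.
The strings are \emph{order-equivalent} if there are no conflicts.
The \emph{op-distance} $\dist(X,Y)$ is the least number of positions whose deletion from both strings removes all conflicts.
This is the number of mismatches in the sense of Gawrychowski and Uzna\'nski~\cite{GU}.

\begin{example}
For $X=3\,1\,4\,2\,6\,5$ and $Y=4\,1\,9\,2\,7\,6$ the conflicts are $\{3,5\}$ and $\{3,6\}$, so $\dist(X,Y)=1$.
\end{example}

\paragraph{Approximate periods in the op-model.}
Let $S$ have length $n$ and let $0\le s<p<n$.
Cutting $S$ after positions $s,s+p,s+2p,\ldots$ produces \emph{blocks} $B_j$:
a head of length $s$, some full blocks of length $p$, and a tail shorter than $p$.
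For a string $V$ of length $p$, let $V_{(j)}$ be the part of $V$ that corresponds to $B_j$:
a suffix for the head, all of $V$ for a full block, and a prefix for the tail. We define
\[\defect(p,s)=\min_{V}\sum_j \dist(V_{(j)},B_j).\]
The defect is zero exactly when $p$ is an \emph{op-period} of $S$ with \emph{shift} $s$, as defined by Gourdel et al.~\cite{Gourdel}.
In general it counts the letters that must be overwritten, with real numbers, to create this op-period.
Op-periods with shift $0$ are called \emph{initial}.
The \emph{border defect} of $p$ is $\dist(S[1..n-p],S[p+1..n])$.

\paragraph{Distances in other models.}
The Hamming distances between a pattern and all fragments of a text can be $(1+\eps)$-approximated in near-linear time;
this goes back to Karloff~\cite{Karloff}, see also~\cite{Chan}.
For permutations, the op-distance is the Ulam distance of their inverses.
It can be $(1+\eps)$-approximated in $\Ot(m/d+\sqrt m)$ time, where $d$ is its value~\cite{NSS},
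and computed in $\Ot(d)$ time if both permutations have been preprocessed~\cite{GRS}.
These algorithms compare two whole permutations, whereas a string has quadratically many fragments, each with its own sorted order.
Mismatches have also been studied for Cartesian tree matching~\cite{CEM}.

\paragraph{Previous algorithmic study of the op-model.}
Over integer alphabets, exact matching takes linear time~\cite{Kubica}.
The index of Crochemore et al.~\cite{Index} is built in $O(n\log\log n)$ expected time
and yields constant-time equivalence tests for fragments.
Op-periods were introduced in~\cite{Matsuoka}, and all of them can be computed in $O(n\log n)$ time~\cite{Gourdel}.

Much less is known in the presence of mismatches.
For a text of length $n$ and a pattern of length $m$, all alignments at distance at most $k$ can be found in
$O(n(\log\log m+k\log\log k))$ time, and all distances in $O(nm\log\log m)$ time~\cite{GU}.
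Practical filters are given in~\cite{Chhabra}.
For strings with distinct letters, combining \cite{GU} for $k=\sqrt m$ with \cite{NSS} approximates all distances in $\Ot(n\sqrt m)$ time.
We know of no faster published approximation, and of no near-linear index for distances between arbitrary fragments.

\paragraph{Our results.}
Our algorithms are randomized and work in the word RAM model.
They are correct with high probability (w.h.p.), that is, with probability $1-n^{-c}$ for any prescribed constant $c$.
The notation $\Ot$ hides factors polylogarithmic in $n$, and $\Oe$ additionally hides a factor $(1/\eps)^{O(1/\eps)}$, where $0<\eps\le\frac12$.
After $\Ot(n)$-time preprocessing of a string of length $n$, we can compute:
\begin{itemize}
\item a $(1+\eps)$-approximation of the op-distance of any two equal-length fragments in $\Oe(1)$ time
(Theorem~\ref{t:main}, the main result);
\item their exact op-distance $d$ in $\Ot(d+1)$ time (Theorem~\ref{t:exact}).
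\end{itemize}
As consequences (Theorems~\ref{t:match} and~\ref{t:per}) we compute:
\begin{itemize}
\item $(1+\eps)$-approximations of all text-to-pattern op-distances in $\Oe(n)$ time;
\item exactly, all occurrences with at most $k$ mismatches in $\Ot(n+nk/\rho)$ time,
where $\rho$ is the smallest shift with border defect at most $3k$ in the pattern;
\item $(1+\eps)$-approximations of all border defects, and $(2+\eps)$-approximations of the defects of all initial op-periods, in $\Oe(n)$ time.
\end{itemize}
For exact matching with strongly periodic patterns we do not improve on $\Ot(nk)$.
We have not optimized the powers of $\log n$.

Our starting point is the signature of~\cite{GU}, which stores at each position the offset of its neighbour in sorted order.
It has two drawbacks: it may change in few places when the distance is large,
and the fragments of one string may contain $\Theta(n^2)$ different pairs of neighbours.
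We remove the first by taking neighbours in random samples of all densities, in the spirit of the Ulam embedding of~\cite{CK}.
Our samples are residue classes modulo random primes, a device used for Hamming distance in~\cite{PP,Chan}.
The main new idea removes the second drawback.
We look at a fragment through pairs of windows of a fixed length, and we hide most of the neighbours that lie in the opposite window.
What remains visible still detects every conflict (Lemma~\ref{l:exposed}),
and it has a near-linear description for all fragments together (Lemma~\ref{l:rect}).
The final estimation uses the regular positions of~\cite{ACCL,PRR} and a decomposition by splitters as in~\cite{SS,NSS}.
It calls the algorithm of Saks and Seshadhri~\cite{SS} as a black box, and this is the only step whose cost is superpolynomial in $1/\eps$.

\paragraph{Structure of the paper.}
Section~\ref{s:comb} contains the combinatorial lemmas.
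In Section~\ref{s:tool} we build the signatures and the data structure that compares them.
Exact distances are computed in Section~\ref{s:exact} and approximate ones in Section~\ref{s:approx}.
Section~\ref{s:app} gives the applications to matching and periods.

\section{Combinatorics of Conflicts}\label{s:comb}

\subsection{Preliminary Notation}
We fix strings $X,Y$ of length $m$ and put $d=\dist(X,Y)$.
A \emph{cover} is a set of positions that meets every conflict, so $d$ is the minimum size of a cover.
The \emph{rank} of a position $x$ is its index when positions are sorted by the pairs $(X[x],x)$.

\begin{observation}\label{o:basic}
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{o:metric} The op-distance satisfies the triangle inequality. It does not increase when both strings are restricted to the same set of positions.
\item\label{o:trans} Let $a,b,c$ have increasing ranks. If neither $\{a,b\}$ nor $\{b,c\}$ is a conflict, then $\{a,c\}$ is not a conflict.
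\end{enumerate}
\end{observation}

\noindent
Part~\ref{o:metric} follows by taking unions and restrictions of covers.
For~\ref{o:trans}, note that $\{a,b\}$ is not a conflict iff the point $(X[b],Y[b])$ equals $(X[a],Y[a])$ or exceeds it in both coordinates.

\subsection{Regular Positions}\label{s:reg}
In this subsection positions are named by their ranks, and $0<\gamma\le\frac12$.
A position $z$ is \emph{$\gamma$-regular} if, for every $\ell\ge1$, each of the intervals $\lb z-\ell..z-1\rb$ and $\lb z+1..z+\ell\rb$
contains at most $\gamma\ell$ positions in conflict with $z$.
The next lemma adapts standard arguments from monotonicity testing~\cite{ACCL,PRR,SS}.

\begin{lemma}\label{l:reg}
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{r:a} At most $(1+2/\gamma)d$ positions are not $\gamma$-regular.
\item\label{r:b} No two $\gamma$-regular positions are in conflict.
\item\label{r:c} Some cover of size at most $(1+4\gamma)d$ contains no $\gamma$-regular position.
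\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be a cover of size $d$.

\ref{r:a} Consider the positions $z\notin D$ for which some interval $\lb z+1..z+\ell\rb$ violates regularity.
This interval contains more than $\gamma\ell$ elements of $D$.
Take the smallest such $z$ with its $\ell$, discard the $\ell$ positions $\lb z..z+\ell-1\rb$, and repeat.
The chosen intervals are disjoint, so at most $d/\gamma$ positions are discarded. The other direction is symmetric.

\ref{r:b} Suppose that regular positions $a$ and $b=a+\ell$ are in conflict.
By Observation~\ref{o:basic}\ref{o:trans}, every position between them conflicts with $a$ or with $b$.
Hence $(\ell-1)+2\le2\gamma\ell\le\ell$, a contradiction.

\ref{r:c} Let $Z$ be the set of positions outside $D$ that conflict with a regular position.
Remove the regular positions from $D$ and add $Z$.
By~\ref{r:b}, the result is a cover without regular positions.
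Suppose that $z\in Z$ conflicts with a regular $a<z$, and let $I=\lb a+1..z\rb$.
By Observation~\ref{o:basic}\ref{o:trans}, all of $I\setminus D$ conflicts with $a$.
Thus $|I\setminus D|\le\gamma|I|$, which gives $|I\setminus D|\le2\gamma|I\cap D|$.
Choosing the intervals $I$ greedily from the right makes them disjoint, so there are at most $2\gamma d$ such $z$.
By symmetry, $|Z|\le4\gamma d$.
\end{proof}

\subsection{Exposed Positions}
Now let $A$ and $B$ be disjoint finite sets, called \emph{parts}, and consider a linear order on $A\cup B$.
Let $u\in K\subseteq A\cup B$; we call $K$ a \emph{sample}.
The \emph{neighbours} $u^-$ and $u^+$ are the predecessor and the successor of $u$ in $K$; a missing neighbour is denoted by $\bot$.

\begin{definition}
A neighbour of $u$ is \emph{visible} if it is $\bot$, if it lies in the same part as $u$,
or if both neighbours of $u$ lie in the opposite part.
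The \emph{profile} of $u$ in $K$ is the pair $(u^-,u^+)$ with every invisible neighbour replaced by $*$.
\end{definition}

\begin{example}
Let the sorted sample be $a_1\,a_2\,b_1\,a_3\,b_2\,b_3$, with $a_i\in A$ and $b_i\in B$.
The consecutive profiles are $(\bot,a_2)$, $(a_1,*)$, $(a_2,a_3)$, $(b_1,b_2)$, $(*,b_3)$, $(b_2,\bot)$.
\end{example}

Given two linear orders $<_1$ and $<_2$ on $A\cup B$, the element $u$ has two profiles in each sample.
The following condition ensures that they often differ in a random sample of a suitable density.

\begin{definition}\label{d:exposed}
An element $u$ is \emph{exposed} if there are an integer $1\le t\le|A\cup B|$, a set $N\subseteq (A\cup B)\setminus\{u\}$ with $|N|\le10t$,
and disjoint sets $Z,W\subseteq N$ with $|Z|\ge t/8$, such that one of the following holds:
\begin{itemize}
\item $W=\emptyset$, and the two profiles of $u$ differ whenever $K\cap N=\{z\}$ with $z\in Z$;
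\item $|W|\ge t$, and the two profiles of $u$ differ whenever $K\cap N=\{z,w\}$ with $z\in Z$ and $w\in W$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:exposed}
Let $x,y$ be ordered differently by $<_1$ and $<_2$.
If they lie in different parts, or if $B=\emptyset$, then $x$ or $y$ is exposed.
\end{lemma}
\begin{proof}
Let $\delta_i(u,v)$ be the absolute difference of the indices of $u$ and $v$ in the order $<_i$.
Exposure is unaffected by exchanging the two orders or by reversing both.
So assume that $t:=\delta_1(x,y)\ge\delta_2(x,y)$, $x<_1y$, and $y<_2x$. Put
\[I=\{z: x<_1z\le_1y\},\qquad Z_0=\{z\in I: z<_2x\}.\]
Every element is below $x$ or above $y$ in $<_2$.
Hence $|Z_0|+|\{z: x\le_1z<_1y,\ y<_2z\}|\ge t+1$.
After reversing both orders and exchanging $x$ with $y$ if necessary, we have $|Z_0|\ge t/2$.

\smallskip
\emph{Case 1: at least $t/4$ elements of $Z_0$ lie in the part of $x$.}
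This always happens if $B=\emptyset$.
Let $Z$ consist of these elements, and let $N=I$ and $W=\emptyset$.
If $K\cap N=\{z\}$, then $z$ is the visible successor of $x$ in $<_1$.
It is not the successor of $x$ in $<_2$, because $z<_2x$. So $x$ is exposed.

\smallskip
Otherwise at least $t/4$ elements $z\in Z_0$ lie in the part of $y$, which is opposite to that of $x$.
Call such an element \emph{near} if $\delta_2(z,x)\le4t$, and \emph{far} otherwise.

\smallskip
\emph{Case 2: at least $t/8$ elements are far.}
Let $Z$ consist of them. Every $z\in Z$ satisfies $z<_2y$ and $\delta_2(z,y)>3t$.
Let $J$ be the set of the $3t$ elements directly below $y$ in $<_2$.
Put $N=(I\setminus\{y\})\cup J$ and $W=J\setminus I$, so that $|W|\ge2t$.
If $K\cap N=\{z,w\}$, then $z$ is the visible predecessor of $y$ in $<_1$.
It is not the predecessor of $y$ in $<_2$, because $z<_2w<_2y$. So $y$ is exposed.

\smallskip
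\emph{Case 3: at least $t/8$ elements are near.}
Let $Z$ consist of them.
Let $J_1$ be the set of the $5t$ elements directly below $x$ in $<_1$,
and $J_2$ the set of the $4t$ elements directly below $x$ in $<_2$; if there are fewer, we take all of them.
Put $N=I\cup J_1\cup J_2$.
If $|J_1|=5t$, put $W=J_1\setminus J_2$, and otherwise put $W=\emptyset$.
Note that $Z\subseteq I\cap J_2$.

Consider a sample as in Definition~\ref{d:exposed}, and write $w=\bot$ if $W=\emptyset$.
In $<_1$ we have $(x^-,x^+)=(w,z)$, whereas in $<_2$ we have $x^-=z$.
If $w$ is $\bot$ or lies in the part of $x$, then the first profile begins with $w$ and the second with $z$ or $*$.
Otherwise both $w$ and $z$ lie in the opposite part.
Then the first profile ends with $z$ and the second does not. So $x$ is exposed.
\end{proof}

\section{Algorithmic Toolbox for Op-Distances}\label{s:tool}
Let $S$ be the input string, of length $n\ge2$. After sorting, we may assume that its letters belong to $\lb1..n\rb$.
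A \emph{query} is a pair of fragments $X=S[i+1..i+m]$ and $Y=S[j+1..j+m]$; we assume $m\ge2$, since otherwise $d=0$.
We use three known facts.

\begin{fact}[range trees~\cite{Bentley}]\label{f:range}
A set of $\Ot(n)$ points in constant dimension, with weights in $\mathbb Z$ or in a finite field of polynomial size,
can be preprocessed in $\Ot(n)$ time so that the total weight in any axis-parallel box is found in $\Ot(1)$ time.
\end{fact}

\noindent
Apply this to the points $(v,S[v])$ and use binary search.
For any fragment $X$ we can then, in $\Ot(1)$ time, convert between positions and ranks
and find the interval of ranks occupied by a given letter.

\begin{fact}\label{f:prime}
There is a constant $c_0\ge1$ such that, for all integers $L\ge1$ and $0<|x|\le n$,
a uniformly random prime from $\lb L+1..2L\rb$ divides $x$ with probability at most $c_0\log n/L$.
\end{fact}

\noindent
Indeed, by Chebyshev's estimates there are $\Omega(L/\log 2L)$ such primes, and $O(\log n/\log 2L)$ of them divide~$x$.

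For an array $f$, let $\loss(f)$ be its length minus the length of its longest non-decreasing subsequence.

\begin{fact}[Saks and Seshadhri~{\cite[Theorem 1.2]{SS}}]\label{f:SS}
Given $0<\tau<1$ and random access to an array $f$ of length $\ell$, one can compute in time
$(\ell/(\tau\,\loss(f)))^{O(1/\tau)}(\log\ell)^{O(1)}$ a number $\lambda$ such that
$\lambda\le\loss(f)\le(1+\tau)\lambda$ with probability at least $3/4$.
\end{fact}

\subsection{Signatures}
Let $g$ be the power of two with $2g\le m<4g$.
The \emph{windows} are the $\lfloor m/g\rfloor$ intervals of length $g$ that tile a prefix of $\lb1..m\rb$,
and the $\lfloor m/g\rfloor$ such intervals that tile a suffix.
Any two positions lie in one window or in two disjoint windows.
This is clear if both are in the tiled prefix or both are in the tiled suffix;
otherwise one is in the first window and the other in the last.

A \emph{view} consists of a sign $e\in\{+1,-1\}$, a window $A$, and a set $B$ that is either empty or a window disjoint from $A$.
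There are $O(1)$ views.
A view orders $A\cup B$ in two ways: $<_1$ sorts positions $u$ by $(X[u],eu)$, and $<_2$ sorts them by $(Y[u],eu)$.
The outcome of comparing two letters is determined by the outcomes under the two tie-breaking rules. This gives the following.

\begin{observation}\label{o:sign}
Two positions of $A\cup B$ are in conflict iff $<_1$ and $<_2$ order them differently for at least one of the two signs.
\end{observation}

A \emph{test} of scale $L$ is a triple $(p,\sigma,\sigma')$, where $p$ is a random prime from $\lb L+1..2L\rb$
and $\sigma,\sigma'$ are independent random residues modulo $p$.
During preprocessing we draw $\Theta(\log^3n)$ independent tests for each power of two $L\le120c_0n\log n$.
For a view and a test, the sample of a position $u\in A$ is
\[K_u=\{v\in A\cup B:\ (v-u)\bmod p\in\{0,\sigma,\sigma'\}\}.\]
The \emph{signature} of $u$ in $X$ lists the profiles of $u$ in $K_u$ with respect to $<_1$, over all tests and all views with $u\in A$.
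A visible neighbour $v\ne\bot$ is written as the offset $v-u$.
The signature of $u$ in $Y$ is defined in the same way using $<_2$.
Let $M$ be the set of positions whose signatures in $X$ and in $Y$ differ.

\begin{lemma}\label{l:cover}
We have $|M|\le\Lambda d$ for some $\Lambda=O(\log^4n)$. W.h.p., $M$ is a cover for every query.
\end{lemma}
\begin{proof}
Fix a view, a test, and a cover $D$ of size $d$.
The two orders agree outside $D$.
So if $u$ and its neighbours in $K_u$ under both orders avoid $D$, then the two profiles of $u$ are equal.
The sample $K_u$ depends only on $u\bmod p$.
Thus an element of $D$ lies in at most three samples, and it has at most two neighbours in each of them under each order.
Therefore the profiles differ for at most $13d$ positions. There are $O(\log^4n)$ tests, which proves the bound.

Now consider a conflict.
By Observation~\ref{o:sign} and Lemma~\ref{l:exposed}, one of its positions $u$ is exposed in some view.
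Exchanging $A$ and $B$ if necessary, we may assume $u\in A$.
Take $t,N,Z,W$ from Definition~\ref{d:exposed}, and a test of the scale $L$ that satisfies $60c_0t\log n\le L<120c_0t\log n$.

Suppose that $W\ne\emptyset$, and fix $z\in Z$ and $w\in W$.
By Fact~\ref{f:prime}, with probability at least $\frac12$ the prime $p$ divides none of the at most $30t$ non-zero differences
between an element of $N$ and an element of $\{u,z,w\}$.
For such $p$, the choice $\sigma\equiv z-u$, $\sigma'\equiv w-u$ gives $K_u\cap N=\{z,w\}$.
So this equality has probability at least $1/(8L^2)$.
These events are disjoint for different pairs $(z,w)$, hence the test separates the profiles of $u$ with probability at least
$|Z||W|/(8L^2)=\Omega(1/\log^2n)$.

If $W=\emptyset$, we instead require that $u+\sigma'$ be congruent to no element of $N$.
This holds for at least half of the residues $\sigma'$, and the same argument gives probability at least $|Z|/(8L)=\Omega(1/\log n)$.

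In both cases, one of the $\Theta(\log^3n)$ tests of scale $L$ puts $u$ into $M$ w.h.p.
A union bound over the polynomially many queries and conflicts completes the proof.
\end{proof}

\subsection{Signatures of All Fragments}
A signature depends only on the locations of the windows in $S$, so we now use positions of $S$.
Fix $g$, a sign $e$, and a test, and order the positions by $(S[v],ev)$.
A pair $(a,b)$ is \emph{admissible} if $A=\lb a..a+g-1\rb$ and $B=\lb b..b+g-1\rb$ are disjoint subsets of $\lb1..n\rb$ and $|a-b|<3g$.
The pair $(a,0)$ is also admissible and stands for $B=\emptyset$.
A \emph{record} of $u\in A$ describes one visible neighbour of $u$ by its direction ($-$ or $+$) and its offset (or $\bot$).
The records of $u$ determine its profile, and conversely.

\begin{example}
In the string $h,h-1,\ldots,1,2h,2h-1,\ldots,h+1$, the first and the last letter of every fragment that crosses the middle
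are neighbours in the sorted order of that fragment. So the full neighbour relation involves $\Omega(h^2)$ pairs.
\end{example}

\noindent
Hiding the invisible neighbours eliminates this quadratic behaviour.

\begin{lemma}\label{l:rect}
In $\Ot(n)$ time one can compute $O(n)$ triples (position, record, rectangle) with the following property.
For every admissible $(a,b)$, the triples whose rectangle contains $(a,b)$ list the records of all positions of $A$, each exactly once.
\end{lemma}
\begin{proof}
We treat each residue $c$ of a position modulo $p$ separately.
Let $K$ consist of all $v\in\lb1..n\rb$ with $(v-c)\bmod p\in\{0,\sigma,\sigma'\}$. These sets have total size at most $3n$.
A \emph{gap} of a window is a pair of consecutive elements of $K$ in that window, taken in sorted order, with $\bot$ added at both ends.
We ignore the gap $(\bot,\bot)$.
A \emph{hit} of a gap is any element of $K$ that lies strictly inside the gap in sorted order.
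The records of a position $u\equiv c$ in $A$ arise in exactly one of two ways:
\begin{enumerate}[label={\rm(\roman*)}]
\item $u$ is an end of a gap of $A$ that has no hit in $B$; then the other end is a visible neighbour of $u$;
\item $u$ is the only hit in $A$ of a gap of $B$ whose ends are not $\bot$; then both ends are visible neighbours of $u$.
\end{enumerate}

Slide a window of length $g$ along $S$, keeping its elements of $K$ in a balanced search tree.
Each arrival or departure of an element creates $O(1)$ gaps.
In $\Ot(|K|)$ time we obtain $O(|K|)$ gaps, each with a \emph{lifetime}: a maximal interval of window starts during which it exists.
A lifetime has length at most $g$, since an end of the gap stays inside the window.

Fix a gap and its lifetime $I$.
The start of the other window ranges over an interval of length at most $7g$.
Cut this interval into at most seven parts of length at most $g$.
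All windows that start in one part contain a common position $f$.
Take the last two hits to the left of $f$ and the first two hits from $f$ onwards;
they are found in $\Ot(1)$ time by applying Fact~\ref{f:range} to $K$.
A window that contains $f$ and any further hit contains at least two of these four.
Hence the part splits into $O(1)$ intervals $I'$, on each of which the other window contains no hit, one fixed hit, or at least two hits.

If there is no hit, we output the records given by (i) with the rectangle $I\times I'$.
If there is one hit, we output the records given by (ii), if any, with the rectangle $I'\times I$.
Finally, for $B=\emptyset$ we output the records given by (i) with the rectangle $I\times\{0\}$.
This makes $O(1)$ triples per lifetime.
\end{proof}

\begin{lemma}\label{l:list}
Let $1\le q\le 2n$. After $\Ot(n)$-time preprocessing, w.h.p.\ the following holds for every query.
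We can test membership in $M$ in $\Ot(1)$ time, and for any residue $r$ we can list the positions $u\in M$ with $u\equiv r\pmod q$ with $\Ot(1)$ delay.
\end{lemma}
\begin{proof}
We use Karp--Rabin fingerprints~\cite{KR}.
Apply Lemma~\ref{l:rect} to all $g$, both signs, and all tests.
Encode each record, together with the number of its test, as an integer $\kappa$ with $0\le\kappa\le\Ot(n)$.
Choose random non-zero elements $\xi,\zeta$ of a prime field of sufficiently large polynomial size.
A triple with position $v$ and code $\kappa$ receives the weight $\xi^v\zeta^\kappa$.
It becomes a point whose coordinates are $v$, $v\bmod q$, and the four sides of its rectangle.
For each $g$ and each sign we store these points using Fact~\ref{f:range}.

Let $U\subseteq\lb1..m\rb$ be the intersection of an interval with a residue class modulo $q$, and fix a view.
One box query, followed by division by $\xi^i$, evaluates the polynomial $\sum\xi^u\zeta^\kappa$,
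where the sum runs over all records of the positions $u\in U\cap A$ in $X$.
We do the same for $Y$, dividing by $\xi^j$.
The two polynomials are identical in all views iff $U\cap M=\emptyset$.
They have degree $\Ot(n)$, and there are polynomially many choices of the query and of $U$.
So w.h.p.\ distinct polynomials always give distinct values.
We can therefore test whether $U\cap M=\emptyset$ in $\Ot(1)$ time, and binary search finds the next element of $M$ in a class.
\end{proof}

\noindent
From now on we assume that the high-probability conclusions of Lemmas~\ref{l:cover} and~\ref{l:list} hold.

\section{Computing Exact Distances}\label{s:exact}
Once a small cover is known, the remaining positions can be contracted, much as in~\cite{GU}.

\begin{theorem}\label{t:exact}
After $\Ot(n)$-time preprocessing of a string of length $n$, the op-distance $d$ of any two of its fragments of equal length
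can be computed w.h.p.\ in $\Ot(d+1)$ time.
\end{theorem}
\begin{proof}
We list $M$ using Lemma~\ref{l:list} with $q=1$.
The positions outside $M$ have no conflicts among themselves.
So, in the order of ranks, they form a chain along which the letters of both $X$ and $Y$ are non-decreasing.
After sorting $M$ by rank, we can access any element of this chain in $\Ot(1)$ time.

For $x\in M$, the outcome of comparing a chain element with $x$ changes at most twice along the chain in $X$, and at most twice in $Y$.
We find these places by binary search. They cut the chain into at most $4|M|+1$ segments.
All positions of one segment have the same conflicts, so a largest conflict-free set contains either the whole segment or none of it.
Replace each segment by one of its positions, weighted by the length of the segment.

It remains to find the heaviest conflict-free subset of $O(|M|+1)$ weighted positions.
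This is the heaviest chain problem of~\cite{GU}: chosen points $(X[x],Y[x])$ must be equal or increase in both coordinates.
The standard dynamic programming solves it in $\Ot(|M|+1)=\Ot(d+1)$ time, and $d$ is $m$ minus the optimum.
\end{proof}

\section{Computing Approximate Distances}\label{s:approx}
We now avoid listing $M$.
We first write $d$, up to a small error, as a sum of weights that can be computed locally.
We then move these weights onto $M$ and estimate their sum from a few residue classes.

Let $\gamma$ be $\eps$ divided by a sufficiently large constant.
In Sections~\ref{s:pieces} and~\ref{s:weights} positions are again named by their ranks.
The objects defined there depend on random choices attached to $O(m)$ positions and intervals.
In the analysis, all these choices are made in advance.
The algorithm draws each of them on first use and stores it until the end of the query.

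\subsection{Splitters and Pieces}\label{s:pieces}
For a position $z$ and each power of two $\ell<2m$, sample $\Theta(\gamma^{-2}\log n)$ ranks from each of the intervals
$\lb z-\ell..z-1\rb$ and $\lb z+1..z+\ell\rb$. Ranks outside $\lb1..m\rb$ count as not in conflict.
We call $z$ \emph{certified} if in every sample at most a $3\gamma/8$ fraction conflicts with $z$.
If $z$ is not $\gamma$-regular, then in one of these intervals the true fraction exceeds $\gamma/2$.
By Hoeffding's inequality, w.h.p.\ every $\frac\gamma4$-regular position is certified and every certified position is $\gamma$-regular.

We partition $\lb1..m\rb$ recursively.
Given a non-empty interval $J$, remove $\lfloor|J|/4\rfloor$ ranks from each end and sample $\Theta(\log n)$ of the remaining ranks.
If a sampled position is certified, the first such position becomes a \emph{splitter}, and we recurse on the two sides of it in $J$.
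Otherwise $J$ is a \emph{piece}.
The recursion has depth $O(\log m)$.
Hence in $\Oe(1)$ time we can find the piece containing a given position, or learn that the position is a splitter.

A position of a piece $J$ is \emph{live} if it conflicts with none of the at most two splitters adjacent to $J$.
Let $\cost(J)$ be $|J|$ minus the size of the largest conflict-free set of live positions of $J$.

\begin{lemma}\label{l:pieces}
W.h.p., every piece $J$ contains at least $|J|/4$ positions that are not $\frac\gamma4$-regular, and
\[\sum_J|J|\le36d/\gamma,\qquad d\le\sum_J\cost(J)\le(1+4\gamma)d.\]
\end{lemma}
\begin{proof}
If at least half of the middle part of an interval is certified, then w.h.p.\ the interval is split.
The middle part has at least $|J|/2$ elements, which gives the first claim.
By Lemma~\ref{l:reg}\ref{r:a}, the total length of the pieces is then at most $4(1+8/\gamma)d\le36d/\gamma$.

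The splitters are $\gamma$-regular, so by Lemma~\ref{l:reg}\ref{r:b} they do not conflict with one another.
By Observation~\ref{o:basic}\ref{o:trans}, a set containing all splitters is conflict-free iff
its intersection with each piece is conflict-free and consists of live positions.
Thus $\sum_J\cost(J)$ is the minimum size of a cover that avoids the splitters, and Lemma~\ref{l:reg}\ref{r:c} applies.
\end{proof}

Since the pieces have total length $O(d/\gamma)$, additive estimates of their costs suffice.
Repeated letters require some care here.

\begin{lemma}\label{l:cost}
For a piece $J$, one can compute in $\Oe(1)$ time a number $\hat c(J)\in[0,|J|]$ such that w.h.p.
\[|\hat c(J)-\cost(J)|\le\gamma\,\cost(J)+4\gamma^2|J|.\]
\end{lemma}
\begin{proof}
If $|J|\le1/\gamma$, we compute the cost exactly. Otherwise, divide $J$ into \emph{groups}, the maximal intervals with the same letter of $X$.
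Label each live position with its letter of $Y$, and every other position with $0$.
A conflict-free set of live positions uses at most one label in each group,
and the labels used are positive and strictly increase from group to group.
Conversely, every set with these properties is conflict-free.
So $\cost(J)$ depends only on the multiplicities of the labels in the groups.

Let $b=\Theta(\gamma^{-4}\log n)$.
In each group $\Gamma$ with $|\Gamma|>b$, sample $b$ labels independently.
Replace the labels of $\Gamma$ with copies of the sampled ones, taking $\lfloor|\Gamma|/b\rfloor$ or $\lceil|\Gamma|/b\rceil$ copies of each and $|\Gamma|$ in total.
By Hoeffding's inequality, w.h.p.\ every multiplicity changes by at most $\gamma^2|\Gamma|$.
The cost $c'$ of the modified piece therefore satisfies $|c'-\cost(J)|\le\gamma^2|J|$.

Let $h=\lceil\gamma|J|\rceil\le2\gamma|J|$.
Form an array of $h+1$ zero labels followed by the modified groups, each sorted in non-increasing order of labels.
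Define an array $f$ of distinct keys, compared lexicographically, as follows.
If the label at index $k$ is $\eta>0$ and its group has the letter $\chi$ in $X$, then $f[k]=(\eta,-\chi,k)$.
If the label is $0$, then $f[k]=(0,0,-k)$.

Two entries with positive labels are in increasing order iff they have equal labels in the same group,
or strictly increasing labels in different groups.
An increasing subsequence contains at most one zero label, and the first entry of $f$ can precede any entries with positive labels.
Hence $\loss(f)=h+c'$. In particular, $\loss(f)\ge\gamma|f|/3$.

An entry of $f$ is computed in $\Ot(\gamma^{-4})$ time by locating its group and sorting at most $b$ labels.
We apply Fact~\ref{f:SS} with $\tau=\gamma$, take the median of $O(\log n)$ runs, subtract $h$, and clip the result to $[0,|J|]$.
The error is at most $\gamma(h+c')+\gamma^2|J|\le\gamma\,\cost(J)+4\gamma^2|J|$.
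\end{proof}

\subsection{Moving the Weights to the Cover}\label{s:weights}
Put $w(z)=\hat c(J)/|J|$ for $z$ in a piece $J$, and $w(z)=0$ for a splitter $z$.
Then $0\le w(z)\le1$, and Lemmas~\ref{l:pieces} and~\ref{l:cost} give $\sum_zw(z)=(1\pm O(\gamma))d$.
A piece may be disjoint from $M$, so we transfer its weight by a short random walk.

\begin{lemma}\label{l:phi}
W.h.p.\ over the stored random choices, there are random variables $\varphi(x)\in[0,\Phi]$ for $x\in M$,
where $\Phi=O(\gamma^{-1}\log^2n)$, such that
\[\mu:=\sum_{x\in M}\E\,\varphi(x)=(1\pm O(\gamma))d.\]
An independent copy of $\varphi(x)$ can be drawn in $\Oe(1)$ time.
\end{lemma}
\begin{proof}
Let $H=\lceil\log_2m\rceil+1$.
A \emph{hop} chooses $k$ uniformly from $\lb0..H-1\rb$ and adds a uniform element of $\lb-2^k..2^k\rb$ to the current rank.
A walk that leaves $\lb1..m\rb$ is lost.
Let $\pi(x,z)$ be the probability that two hops lead from $x$ to $z$. Clearly $\pi(x,z)=\pi(z,x)$.
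Put $\nu(z)=\sum_{x\in M}\pi(z,x)$.

If $\ell\le m$ and a set has at least $\alpha\ell$ elements within distance $\ell$ of the current rank,
then one hop lands in this set with probability at least $\alpha/(5H)$.
Let $z$ lie in a piece.
By Lemma~\ref{l:pieces}, the first hop reaches a position $z'$ that is not $\frac\gamma4$-regular with probability at least $1/(20H)$.
Either $z'\in M$, or all positions in conflict with $z'$ belong to the cover $M$.
In both cases the second hop lands in $M$ with probability at least $\gamma/(20H)$. Therefore
\[\nu(z)\ge\nu_0:=\gamma/(400H^2).\]
We simulate $O(\gamma^{-2}\nu_0^{-1}\log n)$ walks from $z$ and test their ends for membership in $M$.
This gives an estimate $\hat\nu(z)=(1\pm\gamma)\nu(z)$ w.h.p., which is stored like the other random choices.

To draw $\varphi(x)$, make two fresh hops from $x$.
If they end at a position $z$ in a piece, return $w(z)/\hat\nu(z)$; otherwise return $0$.
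This value is at most $\Phi:=2/\nu_0$.
By the symmetry of $\pi$, we have $\mu=\sum_zw(z)\nu(z)/\hat\nu(z)$, the sum running over the positions in pieces.
The claim follows.
\end{proof}

\subsection{Estimating the Sum}
Residues below refer to the positions themselves, not to their ranks.
For each power of two $Q\le n$, the preprocessing draws a random prime $q_Q\in\lb Q+1..2Q\rb$
and builds the structure of Lemma~\ref{l:list} for it.
Algorithm~\ref{a:main} uses the constant $\Lambda$ of Lemma~\ref{l:cover} and a parameter $R=\Theta(\gamma^{-2}(\Phi+\log n)\log n)$.

\begin{algorithm}[ht]
\caption{Estimating $\dist(X,Y)$}\label{a:main}
\For{$Q:=1,2,4,\ldots$ \KwSty{while} $Q\le n$}{
  $q:=q_Q$; draw independent random residues $r_1,\ldots,r_R$ modulo $q$\;
  list the sets $M_k=\{x\in M: x\equiv r_k\pmod q\}$, giving up once their total size exceeds $20R\Lambda$\;
  \If{all the sets have been listed}{
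    \Return{$\frac1R\sum_{k=1}^R q\sum_{x\in M_k}\varphi(x)$, with a fresh copy of $\varphi(x)$ in each term}\;
  }
}
\Return{$m$}\;
\end{algorithm}

\begin{theorem}\label{t:main}
A string of length $n$ can be preprocessed in $\Ot(n)$ time so that the following holds.
Given $0<\eps\le\frac12$ and two fragments $X,Y$ of equal length, one can compute in
$(1/\eps)^{O(1/\eps)}\log^{O(1)}n$ time a number $\hat d$ such that w.h.p.
\[\dist(X,Y)\le\hat d\le(1+\eps)\dist(X,Y).\]
\end{theorem}
\begin{proof}
Algorithm~\ref{a:main} lists $\Ot(\gamma^{-3})$ positions and draws as many values $\varphi(x)$, so it takes $\Oe(1)$ time.
If $d=0$, then $M=\emptyset$ and it returns $0$.
Assume that $d\ge1$, and fix the tests and the stored random choices so that Lemma~\ref{l:phi} holds. Then $\mu\ge d/2$.

For the analysis, imagine that the sums are evaluated for all $Q$.
Fix $Q\le d$ and let $F=q\sum_{x\in M_1}\varphi(x)$.
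For every prime $q$ we have $\E[F\mid q]=\mu$.
By Fact~\ref{f:prime} and the inequality $Q\le2\mu$,
\[\E[F^2]\le2Q\Big(\Phi\mu+\frac{c_0\log n}{Q}\,\mu^2\Big)\le(4\Phi+2c_0\log n)\,\mu^2.\]
Here the first term accounts for the squares $\varphi(x)^2$, and the second for the pairs of distinct positions congruent modulo $q$.
Given $q$, the $R$ trials are independent and have mean $\mu$.
So their average has variance at most $\E[F^2]/R$.
By Chebyshev's inequality and a union bound, with probability at least $0.9$ the averages for all $Q\le d$ are within $\gamma\mu$ of $\mu$.

Now let $Q$ be the power of two with $d/2<Q\le d$.
The expected total size of the sets $M_k$ is at most $R|M|/Q\le2R\Lambda$.
By Markov's inequality, with probability at least $0.9$ the algorithm stops at this $Q$ or earlier.
Thus it returns $(1\pm O(\gamma))d$ with probability at least $0.8$.

We take the median of $O(\log n)$ runs that use independently drawn primes, and we multiply it by $1+\eps/3$.
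For sufficiently small $\gamma=\Theta(\eps)$ the result lies between $d$ and $(1+\eps)d$ w.h.p.
The preprocessing applies Lemma~\ref{l:list} $O(\log^2n)$ times and does not depend on $\eps$.
\end{proof}

\section{Computing Approximate Occurrences and Op-Periods}\label{s:app}

\subsection{Pattern Matching}
Let $T$ be a text of length $n$ and $P$ a pattern of length $m\le n$.
Put $d_i=\dist(P,T[i+1..i+m])$ for $i\in\lb0..n-m\rb$.
For a threshold $k\le m$, let $\rho$ be the smallest $p\in\lb1..m\rb$ such that $\dist(P[1..m-p],P[p+1..m])\le3k$.

\begin{theorem}\label{t:match}
W.h.p., one can compute:
\begin{enumerate}[label={\rm(\alph*)}]
\item $(1+\eps)$-approximations of all the distances $d_i$ in $\Oe(n)$ time;
\item all $i$ with $d_i\le k$, together with the exact values $d_i$, in $\Ot(n+nk/\rho)$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), apply Theorem~\ref{t:main} to the string $PT$.
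For (b), use (a) with $\eps=\frac12$ and call $i$ a \emph{candidate} if its estimate is at most $\frac32k$.
Every $i$ with $d_i\le k$ is a candidate, and every candidate has $d_i\le\frac32k$.
If $i$ and $i+p$ are candidates and $0<p<m$, then both $P[1..m-p]$ and $P[p+1..m]$ are within distance $\frac32k$ of $T[i+p+1..i+m]$.
By Observation~\ref{o:basic}\ref{o:metric}, this gives $p\ge\rho$.
So there are $O(n/\rho)$ candidates, and Theorem~\ref{t:exact} handles each of them in $\Ot(k+1)$ time.
\end{proof}

\noindent
In particular, exact matching with $k$ mismatches takes near-linear time whenever $\rho\ge k$.

\subsection{Op-Periods}
\begin{theorem}\label{t:per}
After $\Ot(n)$-time preprocessing of a string of length $n$, w.h.p.\ one can compute:
\begin{enumerate}[label={\rm(\alph*)}]
\item a $(1+\eps)$-approximation of the border defect of any $p$ in $\Oe(1)$ time;
\item a $(2+\eps)$-approximation of $\defect(p,s)$, for any $p$ and $s$ with $p+s\le n$, in $\Oe(n/p)$ time.
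\end{enumerate}
Consequently, all border defects and the defects of all initial op-periods can be approximated within these factors in $\Oe(n)$ total time.
\end{theorem}
\begin{proof}
Part (a) is a single query of Theorem~\ref{t:main}.
For (b), let $t\ge1$ be the number of full blocks, so that there are at most $t+2$ blocks in total.
Let $\Delta=\defect(p,s)$, let $V$ attain the minimum in its definition, and put $e_j=\dist(V_{(j)},B_j)$.
For a full block $B_i$, define
\[\Delta_i=\sum_{j\ne i}\dist((B_i)_{(j)},B_j).\]
Since $B_i$ is a possible choice of $V$, we have $\Delta_i\ge\Delta$.
Observation~\ref{o:basic}\ref{o:metric} gives
\[\Delta_i\le\sum_{j\ne i}(e_i+e_j)\le\Delta+te_i.\]
So for a random full block, the non-negative quantity $\Delta_i-\Delta$ has expectation at most $\Delta$.
By Markov's inequality, $\Delta_i\le(2+\eps/4)\Delta$ with probability $\Omega(\eps)$.

We sample $O(\eps^{-1}\log n)$ full blocks.
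For each of them we approximate $\Delta_i$ within $1+\eps/4$, using $O(n/p)$ queries of Theorem~\ref{t:main}.
W.h.p.\ the smallest estimate lies between $\Delta$ and $(1+\eps/4)(2+\eps/4)\Delta\le(2+\eps)\Delta$.
The last claim follows from $\sum_{p\le n}n/p=O(n\log n)$.
\end{proof}

\end{document}
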